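\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cin}{c_{\mathrm{in}}}
\newcommand{\cout}{c_{\mathrm{out}}}
\allowdisplaybreaks

\begin{document}

\title{Degrees of Freedom Determine Capacity to Within \\ a Constant Gap in Fading Relay Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study wireless networks with any number of messages, relays and antennas. The links fade with independent uniform phases, may be bursty, and are known causally to all nodes. We show that the capacity region of every such network at power $P$ lies between $(\log P-\cin)^+\cD$ and $(\log(1+P)+\cout)\cD$. The constants are explicit, and $\cD$ is the limiting normalized capacity region of a noiseless finite-field network on the same graph. Hence the degrees of freedom (DoF) region always determines the capacity region to within a constant gap. We use this to approximate the capacity of the $K$-unicast multi-hop Rayleigh fading network, which for two hops and $K\ge3$ was known only up to $o(\log P)$. Relays that store collisions, and release them when the channel state cancels the interference in the air, come within $2\log(K+1)+7$ bits per user of the cut-set bound. The gap holds for every power, every number of hops $D\ge2$ and every level of burstiness.
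\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{hen} several flows share a wireless network, it is customary to characterize the degrees of freedom (DoF) in place of the capacity. The hope is that the slope at high power describes the capacity up to a modest offset.

A DoF result, however, allows an error of $o(\log P)$, and asymptotic alignment schemes~\cite{CJ} do not keep this error bounded. A basic example is the $K\times K\times K$ network, in which $K$ sources reach $K$ destinations through $K$ relays. It has $K$ DoF~\cite{SA}. Under Rayleigh fading its capacity is known to within a constant for $K=2$~\cite{JWG}. To our knowledge the question has remained open for every $K\ge3$.

Our relaying scheme resembles one of Kim, Wang and Suh~\cite{KWS}. In their bursty interference channel, a relay stores the collisions that it hears and watches the random state. It releases a collision only when another node is in a position to cancel the unwanted part in the air. The scheme succeeds whenever each kind of stored symbol is drained faster than it builds up.

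A small example shows what storing and releasing can do for fading. Take the $K\times K\times K$ network over a large finite field, with independent uniform nonzero gains. The relays store what they hear under a first-hop matrix $G$, and forward it when the second-hop matrix equals $G^{-1}$. All interference cancels. The queues balance, because $G^{-1}$ occurs as often as $G$ for all but a small fraction of matrices. This pairing is in the spirit of~\cite{JC,JCJ}.

Over the complex field the queues do not balance, since the inverse of a Gaussian matrix is not Gaussian. This leads us to ask: can a Gaussian fading network be made to behave like a finite-field one at a bounded cost, and is anything lost by doing so?

We show that each of the two networks can run any code written for the other. Both use the store-and-release rule to turn a group of slots into a multiplication of polynomials. One Gaussian slot is then worth $\log P+O(1)$ bits of the finite-field network, whatever the topology and the demands. The approximate capacity of the multi-hop network follows from the example above.

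Much is known for a single flow. The cut-set bound is tight to within a constant~\cite{ADT}. For layered Rayleigh networks with $K$ relays per layer and one destination, Niesen, Nazer and Whiting~\cite{NNW} obtained a gap of order $K^3$ that is independent of the depth. Kolte, \"Ozg\"ur and El Gamal~\cite{KOE} obtained a gap linear in $K$ and logarithmic in the depth. The computation alignment of~\cite{NNW} is the closest precursor of our inner bound.

For several flows, constant gaps have been found one topology at a time. Examples are the fading interference channel~\cite{NGJV}, the two-user two-hop network~\cite{JWG} and, outside an outage set, the static symmetric interference channel~\cite{OEN}. Matched amplify-and-forward attains $K$ DoF when the number of hops is a multiple of $K$~\cite{JCJ}. Anand and Kumar~\cite{AK} approximate static relay and interference networks by a discrete model that depends on the gains and is not linear.

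What distinguishes the present result is that one linear model, independent of the power and of the fading magnitudes, bounds the network from both sides for arbitrary traffic. Besides the ideas above, the proofs borrow stacking of codes from~\cite{KEM}, linear coding for sums from~\cite{KM,NG}, and dithered quantization with a prescribed error law from~\cite{ZF,LE,HL}. We prove the versions that we need.

\section{Model}

Each node owns some transmit antennas and some receive antennas. Let $E$ be the set of links $e=(i,j)$ from a transmit antenna $j$ to a receive antenna $i$, and let $m=|E|$. Every antenna lies on some link, and cycles are allowed. There are $K$ independent uniform messages. Each has a source node and a nonempty set of other nodes as destinations. Logarithms are to base 2.

In the \emph{Gaussian network}, antenna $i$ receives
\begin{align*}
Y_i(t)=\sum_{j:(i,j)\in E}S_{ij}(t)H_{ij}(t)X_j(t)+Z_i(t),
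\end{align*}
where the noises are i.i.d.\ $\mathcal{CN}(0,1)$. The state $(S(t),H(t))$ is i.i.d.\ over time.

The \emph{pattern} $S\in\{0,1\}^E$ models burstiness. Its law is $\beta$, and $\beta_{\min}$ is the smallest positive value of $\beta$. Only patterns with $\beta(S)>0$ are considered.

The gain $H_e$ has magnitude $A_e>0$, with $\E|\log A_e|<\infty$. The phases are independent, uniform, and independent of $(S,A)$. The joint law of $(S,A)$ is otherwise arbitrary. This covers Rayleigh fading and pure phase fading.

The inputs of a node at time $t$ depend on its messages, its past outputs, and the states up to and including time $t$. A code of length $n$ must satisfy $\frac1n\sum_t\E|X_j(t)|^2\le P$ for each antenna. Let $\cC(P)$ be the closure of the set of rate tuples achievable with vanishing average error probability.

For an odd prime $q$, the \emph{finite-field network} has the same nodes, links, messages and pattern law, and
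\begin{align*}
Y_i(t)=\sum_{j:(i,j)\in E}S_{ij}(t)G_{ij}(t)X_j(t)\quad\text{over }\F_q.
\end{align*}
The gains $G_e(t)$ are i.i.d.\ uniform on $\F_q^*$ and independent of the patterns. The states are again known causally to all nodes. Let $\cD_q$ be the capacity region of this network divided by $\log q$, and define
\begin{align*}
\cD=\text{closure of }\{d:\ d\in\cD_q\text{ for all sufficiently large primes }q\}.
\end{align*}

We allow common randomness in both networks, which changes neither capacity region. In the Gaussian network the phases of one slot supply it. In the finite-field network one can fix its best realization.

\section{Main Results}

Let $a_i=\min_jA_{ij}$ be the weakest magnitude into antenna $i$. Let $A_{\min}$ and $A_{\max}$ be the extreme magnitudes over $E$, and put $\Lambda=A_{\max}\max(1,A_{\max})/A_{\min}$. Define
\begin{align*}
\cin&=5+\max_{i,S}\E\left[\log(1/a_i^2)\mid S\right],\\
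\cout&=14+5\log m+\log(1/\beta_{\min})+2\max_S\E[\log\Lambda\mid S].
\end{align*}

We begin with the outer bound.

\begin{theorem}\label{thm:outer}
For every $P>0$, $\;\cC(P)\subseteq(\log(1+P)+\cout)\,\cD$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:outer}.
\end{IEEEproof}

The inner bound has the same shape.

\begin{theorem}\label{thm:inner}
If $\log P>\cin$, then $(\log P-\cin)\cD_q\subseteq\cC(P)$ for all sufficiently large primes $q$. Consequently $(\log P-\cin)^+\cD\subseteq\cC(P)$ for every $P>0$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:inner}.
\end{IEEEproof}

Together, the two bounds identify $\cD$ as the DoF region. The proof is in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:dof}
Both $\cC(P)/\log P$ and $\cD_q$ converge to $\cD$ in Hausdorff distance. In particular, the DoF region exists and does not depend on the law of the magnitudes. For $P\ge1$, the inner and outer bounds differ by at most $m(\cin+\cout+1)$ bits per message.
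\end{corollary}

Thus a DoF region established for one fading law in our class gives a constant-gap approximation for every law in the class with the same $\beta$.

Finally, consider the \emph{multi-hop network}. It has layers $0,\dots,D$ of $K$ single-antenna nodes each, with all links from one layer to the next and no others. Node $k$ of layer $0$ has a message for node $k$ of layer $D$. The gains are i.i.d.\ $\mathcal{CN}(0,1)$. Independently of the gains and of each other, the transmitting nodes are active with probability $p\in(0,1]$, and $S_{ij}=1$ exactly when $j$ is active. The case $D=2$, $p=1$ is the $K\times K\times K$ network.

\begin{theorem}\label{thm:hop}
For the multi-hop network with $D\ge2$, we have $\cD=[0,p]^K$ and $[0,R_{\mathrm{in}}]^K\subseteq\cC(P)\subseteq[0,R_{\mathrm{out}}]^K$, where
\begin{align*}
R_{\mathrm{in}}=p(\log P-\log K-6)^+,\qquad R_{\mathrm{out}}=p\log(1+K)+p\log(1+P/p).
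\end{align*}
Moreover $R_{\mathrm{out}}-R_{\mathrm{in}}\le2\log(K+1)+7$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:hop}.
\end{IEEEproof}

The three proofs work as follows.
\begin{itemize}
\item Theorem~\ref{thm:inner}: Gaussian slots whose gains form a grid multiply complex polynomials. We round the coefficients to dyadic rationals and reduce them modulo $q$.
\item Theorem~\ref{thm:outer}: We run the same construction backwards. The quantization error is made exactly Gaussian, so that it plays the part of the channel noise.
\item Theorem~\ref{thm:hop}: Each collision waits at the relays for a sequence of matrices whose product is the identity.
\end{itemize}

\section{Proof of Theorem~\ref{thm:inner}}\label{sec:inner}

We first collect tools that are also used in the later sections. We then run a finite-field code on the Gaussian network.

\subsection{Tools}

\textbf{Store and release.} Divide the possible states into finitely many \emph{cells}. A \emph{request} names a cell, and every transmit antenna holds one symbol for it. The requests are fixed, and known to all nodes, before a \emph{round} of $M$ slots begins. In each slot, the antennas send the symbols of the oldest unserved request for the current cell. They stay silent if there is none.

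By the law of large numbers, all requests are served with probability tending to one as $M\to\infty$, provided that for some fixed $\epsilon>0$ and every cell $c$,
\begin{align}
\#\{\text{requests for }c\}\le(1-\epsilon)M\Pr(c).\label{eq:drain}
\end{align}
This resembles the comparison of build-up and delivery rates in~\cite{KWS}, with one queue for each cell.

\textbf{Polynomials.} Introduce a variable $T_e$ for each link. We write $x[s]$ for the coefficient of $\prod_eT_e^{s_e}$ in a polynomial $x$, and $1_e$ for a unit vector of $\Z^E$. Bounds on the degree apply to each variable separately.

In the \emph{operation} $\Pi(S,L)$, each transmit antenna $j$ holds a polynomial $u_j$ over $\F_q$ of degree less than $L$. Each receive antenna $i$ learns
\begin{align}
v_i=\sum_jS_{ij}T_{ij}u_j,\qquad\text{that is,}\qquad v_i[s]=\sum_{j\in J}u_j[s-1_{ij}].\label{eq:op}
\end{align}
Here $J$ is the set of $j$ with $S_{ij}=1$ and $s-1_{ij}\in\{0,\dots,L-1\}^E$. Coefficients with empty $J$ are zero, and we ignore them.

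For a gain vector $H$ with magnitudes $A$ and an integer $\ell$, let $\omega$ be a primitive $\ell$th root of unity, and put
\begin{align*}
\Omega_\ell(H)=\{(H_e\omega^{l_e})_{e\in E}:l\in\Z_\ell^E\},\qquad\rho[s]=\ell^{m/2}\prod_eA_e^{s_e}.
\end{align*}
By Parseval's identity, every complex polynomial $x$ of degree less than $\ell$ satisfies
\begin{align}
\sum_{g\in\Omega_\ell(H)}|x(g)|^2=\sum_s\rho[s]^2|x[s]|^2.\label{eq:parseval}
\end{align}
So the map from $(\rho[s]x[s])_s$ to the values on the grid is unitary. Note that $\rho[s-1_e]=\rho[s]/A_e$.

We write $\chi:\Z[1/2]\to\F_q$ for the ring homomorphism from the dyadic rationals. It maps powers of two to nonzero elements.

\textbf{Two coding lemmas.} Their proofs are in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:stack}
Consider a random process in which $N$ copies of a code of length $n$ and rates $(R_k)$ are run on independent uniform messages. Suppose that the copies form i.i.d.\ groups of a fixed size, and that each copy errs with probability at most $2\eta$. Suppose that a network reproduces this process in at most $Nn\tau$ slots, with probability tending to one as $N\to\infty$. Then the rates $((1-6\eta)R_k-1/n)^+/\tau$ are achievable in that network.
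\end{lemma}

\begin{lemma}\label{lem:list}
Let $(\mu_b,\xi_b)$, $b=1,\dots,N$, be i.i.d.\ positive pairs with $\E[\xi_b\mid\mu_b]\le\mu_b$ and $\E\log(e(1+2\mu_b))\le r$. Let $w_b$ be integers and $y_b$ reals with $|w_b-y_b|\le\xi_b$. For each $\epsilon>0$ there is a list of at most $2^{N(r+\epsilon)}$ integer vectors, determined by $(y_b,\mu_b)_b$, that contains $w$ with probability tending to one as $N\to\infty$.
\end{lemma}

We combine Lemma~\ref{lem:list} with hashing. Let $\Phi$ be a uniform $k\times N$ matrix over $\F_q$, independent of a list in $\F_q^N$ and of a member $z$ of it. Any other member has the same image as $z$ with probability $q^{-k}$. So if the list has at most $2^{N(r+\epsilon)}$ members and $k\log q\ge N(r+2\epsilon)$, then $\Phi z$ determines $z$ except with probability $2^{-N\epsilon}$.

\subsection{From Operations to the Finite-Field Network}

Fix a finite-field code. We run its copies in independent \emph{bundles} of $(q-1)^m$ copies, indexed by $\gamma\in(\F_q^*)^E$.

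At each step of the code, common randomness gives the bundle a pattern $S\sim\beta$ and a uniform $G_0\in(\F_q^*)^E$. Copy $\gamma$ is told that the state is $(S,G_0\gamma)$, the product being coordinatewise. Each copy therefore sees states with the correct law, and each gain vector occurs in exactly one copy.

Antenna $j$ interpolates the polynomial $u_j$ of degree less than $q-1$ whose value at each $G$ is the input of the copy with gains $G$. Then $v_i(G)=\sum_jS_{ij}G_{ij}u_j(G)$ is the output of that copy. So one operation $\Pi(S,q-1)$ advances the bundle by one step.

\subsection{Two Noisy Operations from One Batch}

Fix a small $\epsilon>0$. Choose $B$ so large that the event $\mathcal{B}=\{A\in[1/B,B]^E\}$ satisfies, for all $S$ and $i$,
\begin{align*}
\Pr(\mathcal{B}\mid S)\ge1-\epsilon,\qquad\E[\log(1/a_i^2)\mid S,\mathcal{B}]\le\cin-4.99.
\end{align*}
Slots outside $\mathcal{B}$ are not used.

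Cut $[1/B,B]$ into short intervals. Cut the circle into short equal arcs, their number being a multiple of $q$. A cell consists of a pattern and, for each link, an interval and an arc. Its \emph{nominal gain} $\hat H_e$ has the upper end of the interval as magnitude and the midpoint of the arc as phase. We make the cells so small that
\begin{align*}
|H_e-\hat H_e|\le\zeta:=1/(3mBq^{m/2+1}).
\end{align*}

A \emph{batch} of type $(S,\hat H)$ consists of $q^m$ requests, one for each cell with pattern $S$ and nominal gains in $\Omega_q(\hat H)$. These cells are equally likely, because the phases are uniform. Let $\rho$ be the weight of this grid, and put $\hat a_i=\min_j|\hat H_{ij}|$.

\textbf{Transmission.} Let $\Delta[s]$ be the power of two with
\begin{align*}
\sqrt{P/2}<\rho[s]\Delta[s]\le\sqrt{2P}.
\end{align*}
To send $u_j$, antenna $j$ forms a complex polynomial $x_j$ of degree less than $q-1$ with $\operatorname{Re}x_j[s]=\Delta[s]\nu_j[s]/q$. Here $\nu_j[s]$ is the integer with
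\begin{align*}
|\nu_j[s]|<q/2,\qquad\chi(\Delta[s]\nu_j[s])=u_j[s].
\end{align*}
The imaginary parts carry a second polynomial in the same way. For the request with nominal gains $g$, the antenna sends $x_j(g)$.

We have $\rho[s]^2|x_j[s]|^2\le P$. By~\eqref{eq:parseval}, each antenna spends energy at most $q^mP$ on a batch. The power constraint therefore holds as long as there are no more requests than slots.

\textbf{Reception.} Antenna $i$ interpolates its $q^m$ outputs on $\Omega_q(\hat H)$. The polynomial $\sum_jS_{ij}T_{ij}x_j$ has degree less than $q$. So the real part of the interpolated coefficient $s$ is
\begin{align}
\frac1q\sum_{j\in J}\Delta[s-1_{ij}]\,\nu_j[s-1_{ij}]+\frac{z+z'}{\rho[s]}.\label{eq:coef}
\end{align}
Here $z\sim\mathcal{N}(0,1/2)$ comes from the noise, and $z'$ comes from the difference between true and nominal gains. By unitarity, $|z'|\le\zeta m\sqrt{q^mP}$.

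The sum in~\eqref{eq:coef} is an integer multiple of $\Delta^*=\min_{j\in J}\Delta[s-1_{ij}]$, and
\begin{align*}
\rho[s]\Delta^*>\hat a_i\sqrt{P/2}\ge\sqrt{P/2}\,/B.
\end{align*}
The choice of $\zeta$ then gives $q|z'|/\rho[s]\le\Delta^*/2$. The antenna multiplies~\eqref{eq:coef} by $q$, rounds to the nearest multiple of $\Delta^*$, and applies $\chi$. It obtains
\begin{align}
v_i[s]+\chi(\Delta^*)\,w,\qquad w\in\Z,\quad|w|\le\xi:=1+\frac{q|z|\sqrt{2/P}}{\hat a_i}.\label{eq:noisy}
\end{align}
The imaginary part is treated in the same way. Given the type, the mean of $\xi$ is $\mu=1+q\sqrt{2/(\pi P)}/\hat a_i$.

\subsection{Removing the Noise}

For each pattern $S$ we use $N_S$ batches. Their types are drawn i.i.d., as the cell of a state conditioned on $S$ and $\mathcal{B}$. The nominal magnitudes are at least the true ones, so
\begin{align*}
\E\log(e(1+2\mu))\le r:=\max_{i,S}\E\left[\log\left(3e+\frac{eq\sqrt{8/(\pi P)}}{a_i}\right)\Bigm|S,\mathcal{B}\right].
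\end{align*}
Since $a_i\le B$ on $\mathcal{B}$ and $\log(8e^2/\pi)<4.24$, all large $q$ satisfy
\begin{align}
2(\log q-r)\ge\log P-\cin+0.7.\label{eq:slack}
\end{align}

Let $k=\lceil N_S(r+2\epsilon)/\log q\rceil$, and let $\Phi$ be a uniform $k\times N_S$ matrix. Each antenna encodes $N_S-k$ polynomials into $N_S$ polynomials, coefficient by coefficient. All antennas use the same linear injection of $\F_q^{N_S-k}$ into $\ker\Phi$. Each adds independent uniform dither polynomials, drawn from the common randomness, and sends the $b$th result in batch $b$. The dither makes the channel inputs, and hence the integers $w$, independent of $\Phi$.

A receive antenna subtracts the contribution of the dithers. By~\eqref{eq:noisy}, for each $s$ it is left with a vector of $\ker\Phi$ plus $(\chi(\Delta_b^*)w_b)_b$. It applies $\Phi$, and recovers the second vector by Lemma~\ref{lem:list} (with $y=0$) and hashing. By linearity, the remaining codeword encodes the sums~\eqref{eq:op}.

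Counting real and imaginary parts, $N_S$ batches perform $2(N_S-k)$ operations. The probability of any error tends to zero as $N_S\to\infty$.

\subsection{Counting Slots}

Take $N$ bundles, and use one round for each step of the code. With probability tending to one, at most $(1+\epsilon)\beta(S)N$ bundles have pattern $S$. For large $N$, it therefore suffices by~\eqref{eq:slack} to take
\begin{align*}
N_S=\left\lceil\frac{(1+2\epsilon)\beta(S)N\log q}{\log P-\cin+0.7-4\epsilon}\right\rceil.
\end{align*}
A cell $c$ with pattern $S$ receives $(1+o(1))N_Sq^m\Pr(c\mid S,\mathcal{B})$ requests. Its probability is at least $(1-\epsilon)\beta(S)\Pr(c\mid S,\mathcal{B})$. So~\eqref{eq:drain} holds with
\begin{align*}
\tau=(1+O(\epsilon))\left(\frac{q}{q-1}\right)^m\frac{\log q}{\log P-\cin+0.7-4\epsilon}
\end{align*}
slots per copy and step.

For small $\epsilon$ and all large $q$, this is at most $\log q/(\log P-\cin)$. Neither choice depends on the code. We now apply Lemma~\ref{lem:stack} to finite-field codes of growing length and vanishing error. It gives $(\log P-\cin)\cD_q\subseteq\cC(P)$. The second claim follows because $\cC(P)$ is closed.

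\begin{remark}[Relation to Computation Alignment]
Grouping slots whose gains differ by roots of unity, and rescaling to obtain integer gains, is due to~\cite{NNW}. There the integer combinations are forwarded to one decoder. Here $\chi$ removes all dependence on the gains and leaves the fixed operation~\eqref{eq:op}, on which any finite-field code can run.
\end{remark}

\section{Proof of Theorem~\ref{thm:outer}}\label{sec:outer}

We now run a Gaussian code on the finite-field network. The code may depend on the exact law of the noise, so we reproduce that law exactly. The next lemma is proved in Appendix~\ref{app:lemmas}.

\begin{lemma}\label{lem:quant}
For each $\theta>0$ there is a random triple $(\Delta,\alpha,V)$, with $\Delta$ an integer power of two, that has the following properties.
\begin{itemize}
\item For each real $c$, let $\hat c$ be the multiple of $\Delta$ with $\hat c-V-c\in(\alpha,\alpha+\Delta]$. Then $\hat c-V-c\sim\mathcal{N}(0,\theta^2)$.
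\item The ratio $\delta=\Delta/\theta$ satisfies $\E\delta\le4$, and $\Pr(\delta\le x)\le x$ for all $x>0$.
\end{itemize}
\end{lemma}

Fix an integer $L$, a small $\epsilon>0$, and a Gaussian code of length $n$ with error probability at most $\eta$. Let $P_t=\sum_j\E|X_j(t)|^2$, so that $\frac1n\sum_tP_t\le mP$.

\subsection{Exact Simulation}

We run copies of the code in independent bundles of $L^m$ copies, indexed by $l\in\Z_L^E$.

At step $t$, common randomness draws a \emph{base state} $(S,H)$ for the bundle from the fading law. Copy $l$ is told that the state is $(S,g_l)$, where $g_l=(H_e\omega^{l_e})_e\in\Omega_L(H)$. The phases are uniform, so each copy sees states with the correct law. Common randomness also draws independent uniform phase factors $\phi_l$.

Let $\rho$ be the weight of $\Omega_L(H)$, and put $\sigma^2=1/(mA_{\max}^2)$. Antenna $j$ interpolates the polynomial $x_j$ of degree less than $L$ with
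\begin{align*}
x_j(g_l)=\phi_lX_j^{(l)},
\end{align*}
where $X_j^{(l)}$ is its input in copy $l$. It quantizes the real and imaginary parts of each $x_j[s]$ by Lemma~\ref{lem:quant}, with $\theta=\sigma/(\sqrt2\rho[s])$. The triples are drawn independently from the common randomness. The result is a polynomial $\hat x_j$ with dyadic coefficients such that
\begin{align*}
\hat x_j-V_j=x_j+N_j.
\end{align*}
The polynomial $V_j$ is known to all nodes. Given the past, the base state, the $\phi_l$ and the inputs, the coefficients $N_j[s]$ are independent $\mathcal{CN}(0,\sigma^2/\rho[s]^2)$. Hence, for each $l$, the values $N_j(g_l)$ are independent $\mathcal{CN}(0,\sigma^2)$.

Suppose for now that antenna $i$ learns the polynomial
\begin{align}
W_i=\sum_jS_{ij}T_{ij}\hat x_j.\label{eq:W}
\end{align}
It subtracts $\sum_jS_{ij}T_{ij}V_j$, evaluates at $g_l$, and divides by $\phi_l$. Let $\mathbf{H}_l$ be the channel matrix of copy $l$, including the pattern. The vector obtained by the receive antennas is $\mathbf{H}_lX^{(l)}$ plus noise with law $\mathcal{CN}(0,\sigma^2\mathbf{H}_l\mathbf{H}_l^\dagger)$.

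Since $\|\mathbf{H}_l\|^2\le mA_{\max}^2$, the matrix $\mathbf{I}-\sigma^2\mathbf{H}_l\mathbf{H}_l^\dagger$ is positive semidefinite. Common randomness supplies an independent Gaussian vector with this covariance, and each antenna adds its own coordinate. The total noise is then $\mathcal{CN}(0,\mathbf{I})$, whatever the past, the state and the inputs. Only this noisy output is passed to the code.

By induction on $t$, each copy has exactly the law of the original code. We call this the \emph{exact simulation}. It does not involve $q$.

\subsection{The Size of the Sums}

Work in the exact simulation. Fix $t$, $i$, $s$, and the real or the imaginary part. For $j\in J$, let $c_j$ be that part of $x_j[s-1_{ij}]$, and let $(\Delta_j,\alpha_j,V_j')$ be its triple. The parameter of this triple is
\begin{align*}
\theta_j=\frac{\sigma A_{ij}}{\sqrt2\,\rho[s]}.
\end{align*}
Put $\delta_j=\Delta_j/\theta_j$, $\delta^*=\min_j\delta_j$ and $\Delta^*=\min_j\Delta_j$. The corresponding part of $W_i[s]$ equals $\Delta^*w$ for an integer $w$. With the commonly known number $y=\sum_j(V_j'+\alpha_j)/\Delta^*$, we have
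\begin{align*}
|w-y|\le\xi:=\frac1{\Delta^*}\sum_{j\in J}(|c_j|+\Delta_j).
\end{align*}

Let $Q_j=L^{-m}\sum_l\E[|X_j^{(l)}|^2\mid S,H]$, and let $Q$ be the sum of $Q_j$ over all transmit antennas. Then $\E[Q\mid S]\le P_t/\beta_{\min}$. The factors $\phi_l$ make the terms of the inverse Fourier transform uncorrelated, so
\begin{align*}
\E\big[|x_j[s']|^2\mid S,H\big]=Q_j/\rho[s']^2\qquad\text{for all }s'\in\{0,\dots,L-1\}^E.
\end{align*}
Given the base state, the triples are independent of $c_j$. Conditioned on the base state and the triples, the mean of $|c_j|$ is therefore at most $\theta_j\sqrt{2Q_j}/\sigma$, and the mean of $\xi$ is at most
\begin{align*}
\mu:=\frac{A_{\max}}{A_{\min}\delta^*}\sum_{j\in J}\left(\frac{\sqrt{2Q_j}}{\sigma}+\delta_j\right).
\end{align*}
The nodes know $\mu$, since they know the code. Using $\sum_{j\in J}\sqrt{Q_j}\le\sqrt{mQ}$ and $\sum_j\delta_j\ge\delta^*$, we get
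\begin{align*}
1+2\mu\le\frac{3\Lambda}{\delta^*}\Big(m\sqrt Q+\sum_{j\in J}\delta_j\Big).
\end{align*}
It follows that
\begin{align*}
\E[\log(e(1+2\mu))\mid S]
&\overset{(a)}{\le}\log(3e^2m)+\E[\log\Lambda\mid S]+\E\Big[\log\Big(m\sqrt Q+\sum_{j\in J}\delta_j\Big)\Bigm|S\Big]\\
&\overset{(b)}{\le}\log(3e^2m^2)+\E[\log\Lambda\mid S]+\log\Big(\sqrt{P_t/\beta_{\min}}+4\Big)\\
&\overset{(c)}{\le}\log(3e^2m^2)+\max_{S'}\E[\log\Lambda\mid S']+\tfrac12\log\big(17(1+P_t/\beta_{\min})\big)=:r_t.
\end{align*}
Step $(a)$ uses $\Pr(\delta^*\le x\mid S)\le mx$, which gives $\E[\log(1/\delta^*)\mid S]\le\log(em)$. Step $(b)$ is Jensen's inequality, and step $(c)$ is the Cauchy--Schwarz inequality.

Note that $r_t>6$. Since $2\log(3e^2)+\log17<13.1$, concavity gives
\begin{align}
\frac1n\sum_{t=1}^n2r_t\le\log(1+P)+\cout-0.9.\label{eq:avg}
\end{align}

\subsection{Delivering the Sums}

Form a \emph{group} of $N=\lceil\log q/(\epsilon\beta_{\min})\rceil$ bundles, and let $q\to\infty$. With probability tending to one, at every step each pattern $S$ occurs in between $\beta(S)N/2$ and $(1+\epsilon)\beta(S)N$ bundles. Given the patterns at that step, the bundles with pattern $S$ are i.i.d. Index them by $b$, and put
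\begin{align*}
k_{t,S}=\left\lceil\frac{(1+\epsilon)\beta(S)N(r_t+2\epsilon)}{\log q}\right\rceil\le\frac{(1+2\epsilon)\beta(S)Nr_t}{\log q}.
\end{align*}
The inequality holds for $\epsilon\le1$, by the choice of $N$ and because $r_t>6$.

Let $\Phi$ be a fresh uniform matrix with $k_{t,S}$ rows. For each row $h$, the antennas perform $\Pi(S,L)$ on the polynomials
\begin{align*}
u_j=\sum_b\Phi_{hb}\,\chi\big(\operatorname{Re}\hat x_j^{(b)}\big),
\end{align*}
where $\operatorname{Re}$ and $\chi$ act on coefficients. They do the same for the imaginary parts. Since $\chi$ is a homomorphism, antenna $i$ learns $\Phi\,(\chi(\Delta_b^*)w_b)_b$ for every $s$.

The antenna takes the list of Lemma~\ref{lem:list} and deletes every vector with $|w_b-y_b|\ge q/2$ for some $b$. The true vector is deleted with probability at most $N\Pr(\xi\ge q/2\mid S)$. This tends to zero, because $N=O(\log q)$ and $\E[\log(1+\xi)\mid S]<\infty$. The remaining vectors are distinct modulo $q$. Hashing therefore recovers the integers $w_b$, and hence~\eqref{eq:W}, with probability tending to one.

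The number of such decodings does not depend on $q$, and the group follows the exact simulation until the first one fails. So for all large $q$, each copy errs with probability at most $2\eta$ when the operations are performed correctly.

\subsection{Counting Slots}

It remains to perform $\Pi(S,L)$ on the finite-field network. Choose $\kappa=\lfloor(q-1)/(L+1)\rfloor$ disjoint subsets of $\F_q^*$ of size $L+1$. Their products form $\kappa^m$ disjoint grids.

Let each state $(S,G)$ be a cell. An operation makes one request for each point $G$ of one grid, and antenna $j$ sends $u_j(G)$ for that request. Antenna $i$ receives $v_i(G)$. The degree of $v_i$ is at most $L$, so the antenna recovers $v_i$ by interpolation.

Run $M'$ independent groups, with $M'\to\infty$, and spread their operations evenly over the grids. At step $t$, a cell with pattern $S$ receives at most $\lceil2k_{t,S}M'/\kappa^m\rceil$ requests. Its probability is $\beta(S)(q-1)^{-m}$. There are $M'NL^m$ copies. By~\eqref{eq:drain} and~\eqref{eq:avg}, it suffices to use on average
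\begin{align*}
\tau=(1+O(\epsilon))\left(\frac{q-1}{\kappa L}\right)^m\frac{\log(1+P)+\cout-0.9}{\log q}
\end{align*}
slots per copy and step. As $q\to\infty$, the ratio $(q-1)/(\kappa L)$ tends to $1+1/L$. For large $L$, small $\epsilon$ and all large $q$, we thus have $\tau\le(\log(1+P)+\cout)/\log q$.

Let $(R_k)$ be the rates of the code. By Lemma~\ref{lem:stack}, the tuple with coordinates
\begin{align*}
\frac{((1-6\eta)R_k-1/n)^+}{\log(1+P)+\cout}
\end{align*}
lies in $\cD_q$ for all large $q$, and hence in $\cD$. Letting $\eta\to0$ and $n\to\infty$ proves the theorem, since $\cD$ is closed.

\section{Proof of Theorem~\ref{thm:hop}}\label{sec:hop}

\subsection{The Scheme over $\F_q$}

A \emph{route} is drawn from the common randomness as follows.
\begin{itemize}
\item Draw $r\sim\mathrm{Binomial}(K,p)$ and independent uniform $r$-subsets $U_0,\dots,U_{D-1}$ of $\{1,\dots,K\}$. Put $U_D=U_0$.
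\item Draw $G_1,\dots,G_{D-1}$ independently and uniformly from $\mathrm{GL}_r(\F_q)$. Put $G_D=(G_{D-1}\cdots G_1)^{-1}$.
\end{itemize}
Because $D\ge2$, every triple $(U_{l-1},U_l,G_l)$ has the same law. Given $r$, it consists of two independent uniform subsets and an independent uniform invertible matrix.

A route with $r=0$ carries nothing. We discard a route if some $G_l$ has a zero entry. A column of $G_l$ is uniform among nonzero vectors, so this happens with probability at most $DK^2/q$.

Each hop keeps its own queues. In a slot of hop $l$, let $U$ be the active set of layer $l-1$. Common randomness picks a uniform set $U'$ of the same size in layer $l$. The cell of the slot consists of $U$, $U'$ and the gain matrix from $U$ to $U'$.

At hop $l$, a route requests the cell $(U_{l-1},U_l,G_l)$. At the first hop, the sources in $U_0$ send fresh symbols. At a later hop, the relays in $U_{l-1}$ send what they stored for this route. Since $G_D\cdots G_1=\mathbf{I}$, each destination in $U_0$ receives the symbol of its own source.

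We now compare build-up and delivery. A route requests a given cell $(U,U',G)$ with probability at most $\Pr(U,U')/|\mathrm{GL}_r(\F_q)|$. A slot offers that cell with probability $\Pr(U,U')/(q-1)^{r^2}$. The ratio of the two tends to one as $q\to\infty$. By~\eqref{eq:drain}, a long round of $M$ slots serves $(1-o(1))M$ routes at every hop, where $o(1)$ refers to $q\to\infty$.

The hops do not interfere with each other, so we pipeline them over many rounds. Each user belongs to $U_0$ with probability $p$. Hence all users simultaneously achieve the normalized rate $p-o(1)$, and $[0,p]^K\subseteq\cD$.

\subsection{The Gap}

The variable $a_i^2$ is exponential with mean $1/K$. Thus $\E\log(1/a_i^2)=\log K+\gamma_0\log e$, where $\gamma_0$ is Euler's constant. So $\cin<\log K+6$, and Theorem~\ref{thm:inner} gives the inner bound.

For the outer bound, take the cut around source $k$. Let $S_k$ be its activity and $\mathbf{h}$ its vector of $K$ gains. Let $Q_t$ be its power at time $t$, conditioned on the states and the common randomness. The cut-set bound gives
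\begin{align*}
R_k-o(1)&\le\frac1n\sum_t\E\big[S_k\log(1+\|\mathbf{h}\|^2Q_t)\big]\\
&\le p\,\E\log(1+\|\mathbf{h}\|^2)+\frac1n\sum_t\E[S_k\log(1+Q_t)]\le R_{\mathrm{out}}.
\end{align*}
The last step is Jensen's inequality. Together with Theorem~\ref{thm:inner}, this also gives $\cD\subseteq[0,p]^K$.

Finally, $\log(1+P/p)\le\log(1/p)+1+(\log P)^+$. With $x=2\log(K+1)+7$, we obtain $R_{\mathrm{out}}-R_{\mathrm{in}}\le p(x+\log(1/p))$. The right side increases with $p$ on $(0,1]$, so it is at most $x$.

\begin{remark}[Cooperative Nulling Across Relays]
In~\cite{KWS}, a stored collision waits for a traffic state in which one transmitter can subtract its part. Here it waits for a fading state in which the other relays subtract all unwanted parts at once. Passing to $\F_q$ is what makes such states occur often enough.
\end{remark}

\begin{remark}[Other Traffic]
The scheme works for any pairing of sources with destinations. By time sharing and the Birkhoff--von Neumann theorem, it supports every unicast rate matrix whose row and column sums are at most $R_{\mathrm{in}}$.
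\end{remark}

\section{Discussion}

\textit{On the Size of the Gap:} The constant $\cin$ involves only the links into one antenna, which is why the gap in Theorem~\ref{thm:hop} does not depend on the depth. The constant $\cout$ involves the whole network. We have not optimized either. We do not know whether the $\log K$ term in Theorem~\ref{thm:hop} is necessary.

\textit{Model Assumptions:} All nodes know the current state, and the waiting times for matching states are very long. Fading phases are essential to the proofs, and we make no claim about static channels. In particular, the model of~\cite{KWS}, with fixed gains and delayed traffic information at the transmitters, is not a special case.

\textit{Future Works:} Our bounds reduce the approximation of capacity to the computation of $\cD$, but they do not compute $\cD$ for a general network. The constants also grow with the spread of the link strengths. It would be interesting to treat links whose strengths scale as different powers of $P$.

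\section{Conclusion}

We showed that a Gaussian network with uniform phase fading and a finite-field network on the same graph can run each other's codes, at an exchange rate of $\log P+O(1)$ bits per slot. The DoF region of any such network therefore gives its capacity region to within a constant gap. For the $K$-unicast multi-hop Rayleigh network, storing collisions until they cancel in the air achieves the cut-set bound to within $2\log(K+1)+7$ bits per user.

\appendices

\section{Proof of Corollary~\ref{cor:dof}}\label{app:cor}

A destination receives at most $m$ symbols per slot, so $\cD_q$ and $\cD$ lie in $[0,m]^K$. Theorems~\ref{thm:outer} and~\ref{thm:inner} then give $\cC(P)/\log P\to\cD$. For $P\ge1$, their scale factors differ by at most $\cin+\cout+1$, which gives the stated gap. The definition of $\cD$ does not involve the magnitudes.

For the convergence of $\cD_q$, fix $\epsilon>0$ and take $P$ large. The two theorems show that $\cD_q\subseteq(1+\epsilon)\cD$ for all large $q$. Conversely, the compact set $\cD$ has a finite $\epsilon$-net whose points each lie in $\cD_q$ for all large $q$. Hence $\cD_q\to\cD$.

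\section{Proofs of the Lemmas}\label{app:lemmas}

\subsection{Lemma~\ref{lem:stack}}

The groups are i.i.d. So with probability tending to one, at most $3\eta N$ copies err.

Protect each message by an outer code of length $N$ and minimum distance greater than $6\eta N$, over the message alphabet $\mathcal{W}$ of the inner code. A Hamming ball of radius $6\eta N$ has at most $2^N|\mathcal{W}|^{6\eta N}$ points. A greedy choice therefore gives at least $2^{-N}|\mathcal{W}|^{(1-6\eta)N}$ codewords.

Add to each outer symbol an independent uniform shift from the common randomness. The inner messages are then independent and uniform, as required. Every destination removes the shifts and corrects the errors. This delivers $N((1-6\eta)nR_k-1)$ bits of message $k$ in at most $Nn\tau$ slots.

\subsection{Lemma~\ref{lem:list}}

The sum of a unimodal function over $\Z$ is at most its maximum plus its integral. Hence $\sum_{a\in\Z}e^{-|a-y|/\mu}\le1+2\mu$. The weights
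\begin{align*}
f(a_1,\dots,a_N)=\prod_b\frac{e^{-|a_b-y_b|/\mu_b}}{1+2\mu_b}
\end{align*}
therefore sum to at most one over $\Z^N$. Let the list consist of the vectors of weight at least $2^{-N(r+\epsilon)}$. It has the claimed size. Moreover,
\begin{align*}
-\log f(w)\le\sum_b\big(\log(1+2\mu_b)+(\xi_b/\mu_b)\log e\big).
\end{align*}
The terms are i.i.d.\ with mean at most $r$, and the law of large numbers completes the proof.

\subsection{Lemma~\ref{lem:quant}}

Let $(Z,U)$ be uniform under the graph of the standard normal density. Given $U$, the variable $Z$ is uniform on a centered interval of length $\ell(U)$. The density of $U$ is $\ell(u)$ on $(0,1/\sqrt{2\pi})$. Hence
\begin{align*}
\E[1/\ell]=1/\sqrt{2\pi}<1/2,\qquad\E\ell=4\E|Z|<4.
\end{align*}

Scale the interval by $\theta$. Cut it into consecutive pieces whose lengths are the distinct powers of two in the binary expansion of $\theta\ell$. Let $(\alpha,\alpha+\Delta]$ be the piece that contains $\theta Z$. Given this piece, $\theta Z$ is uniform on it. Let $V$ be uniform on $[0,\Delta)$.

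Given $(\alpha,\Delta)$, the error $\hat c-V-c$ is uniform on $(\alpha,\alpha+\Delta]$ for every $c$. It therefore has the law of $\theta Z$.

Finally, $\delta\le\ell$, so $\E\delta\le4$. The pieces of length at most $\theta x$ have total length at most $2\theta x$. Thus $\Pr(\delta\le x)\le2x\,\E[1/\ell]\le x$.

\end{document}
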